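\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,longtable}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oFq}{\overline{\mathbb{F}}_q}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\ord}{ord}

\begin{document}
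\title{Sharp bounds for linear equations on $t$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masser bounded the generators of the relations among rational points of a commutative algebraic group in terms of the heights of the points. We treat the corresponding problem for an arbitrary $t$-module $E$ over a global function field. Chen, Huang and Namoijam showed that the relations among $\ell$ points of $E$ are given by a linear system of degree one over $\FF_q[t]$. We determine the least possible size of such a system and the least possible degree of generators of the relations. For points of height at most $H$, both equal $(\ell-1)w(E)\log_qH+O(1)$, where $w(E)$ is a positive rational number read off from the $t$-motive. The only exception occurs when $E$ contains the trivial $t$-module $\GG_a$, and then both have order $H$.
\end{abstract}

\maketitle

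\section{Introduction}

Let $P_1,\dots,P_\ell$ be rational points of a commutative algebraic group over a number field. The integer vectors $(n_i)$ with $\sum n_iP_i=O$ form a lattice, and Masser \cite{Mas88} bounded a set of its generators in terms of the heights of the points. On an elliptic curve, the relations among points of N\'eron--Tate height at most $H$ are generated by vectors whose size has logarithm at most $\frac{\ell-1}{2}\log H+O(1)$. In this article we find the exact counterpart of this estimate for all of Anderson's $t$-modules \cite{And86}.

\subsection{Main Result}
Let $L$ be a finite extension of $K=\FF_q(\theta)$, and let $E=(\GG_a^d,\phi)$ be a $t$-module over $L$. A tuple $\bP=(P_1,\dots,P_\ell)$ of points of $E(L)=L^d$ has the relation module
\[
\cR=\{(a_1,\dots,a_\ell)\in\FF_q[t]^{\ell}\mid \phi_{a_1}(P_1)+\cdots+\phi_{a_\ell}(P_\ell)=0\}.
\]
The degree of a vector is the largest degree of its entries. Let $D_\bP$ be the least effective divisor of $L$ that bounds the poles of all coordinates of all $P_i$. We write $h(\bP)$ for its degree and $e(\bP)$ for its largest multiplicity, so that $e(\bP)\le h(\bP)$.

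Denis \cite[Appendix~2]{Den92a} proved an analogue of Masser's theorem for $t$-modules that carry his canonical height \cite{Den92b}, a class that includes Drinfeld modules. The logarithmic order of growth found below is what Masser's method gives in the presence of such a height, and we claim no novelty for it in that case. Height methods are tied to purity; see \cite{CM26} for their present range. Using difference equations instead, Chen \cite{Che23} obtained for Drinfeld modules a bound linear in the height, and left its optimality open. Chen, Huang and Namoijam \cite[Theorem~1.1.3]{CHN26} then treated every $t$-module. They constructed a matrix over $\FF_q[t]$ of degree at most one whose kernel projects onto $\cR$. Its number of columns is effectively computable, but it involves dimensions of Riemann--Roch spaces that can grow linearly with $h(\bP)$.

We strengthen their theorem to its optimal form. Say that $E$ \emph{contains $\GG_a$} if there is a non-zero $u\in L[\tau]^d$ with $\phi_tu=u\theta$, that is, a non-zero morphism to $E$ from the trivial $t$-module. Abelian $t$-modules never contain $\GG_a$. If $E$ does not contain $\GG_a$, we attach to $E/L$ a positive rational number $w(E)$, defined in \eqref{Eq:weight}. For a pure $t$-module of dimension $d$ and rank $r$ it is the usual weight $d/r$.

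\begin{theorem}\label{Thm:Main}
Let $E$ be any $t$-module over $L$. There is a constant $C=C(E,L)$ with the following property. Let $P_1,\dots,P_\ell\in E(L)$ generate a submodule of rank $\rho$. Then there is an explicitly constructed $\BB\in\Mat_{m\times n}(\FF_q[t])$ with $\deg_t\BB\le1$ such that projection to the last $\ell$ coordinates is an isomorphism $\Ker(\BB)\to\cR$, and the following hold.
\begin{enumerate}
\item $\cR$ has a basis whose degrees sum to at most $n-\ell$.
\item $n-\ell\le C(1+h(\bP))$.
\item If $E$ does not contain $\GG_a$, then
\[
n-\ell\le \rho\,w(E)\log_q\big(1+e(\bP)\big)+C(\rho+1).
\]
\end{enumerate}
\end{theorem}

These bounds are attained for every single $E$. Let $\delta_\ell(H)$ be the least integer such that, for every $\ell$-tuple with $h(\bP)\le H$, the module $\cR$ is generated by vectors of degree at most $\delta_\ell(H)$. Let $n_\ell(H)$ be the least integer such that, for every such tuple, $\cR$ is a coordinate projection of the kernel of some matrix of degree at most one with at most $n_\ell(H)$ columns.

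\begin{theorem}\label{Thm:Optimal}
Fix $E$, $L$ and $\ell\ge2$, and let $H\to\infty$.
\begin{enumerate}
\item If $E$ does not contain $\GG_a$, then both $\delta_\ell(H)$ and $n_\ell(H)$ are equal to
\[
(\ell-1)\,w(E)\log_qH+O(1).
\]
\item If $E$ contains $\GG_a$, then $\delta_\ell(H)\asymp n_\ell(H)\asymp H$.
\end{enumerate}
\end{theorem}

We do not make $C$ explicit, and we prove no uniformity in $E$ or $L$. The construction of $\BB$ requires knowledge of neither $C$ nor $w(E)$.

\subsection{Strategy and Organization}
As in \cite{CHN26}, relations correspond to polynomial solutions $f$ of $(\phi_t-t)f=\sum a_iP_i$. We regard this as a Mahler equation whose field of constants is $F=\FF_q(t)$, and we estimate solutions at all places of a finite extension of $F$. A Cartier operator divides pole orders by $q$, so about $\log_qH$ applications bring a solution into a bounded range. Such contraction is familiar from the theory of automatic sequences and from \cite{And00}.

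The sharp constant comes from choosing at each place a Cartier operator of the least possible norm. This rests on Lemma~\ref{Lem:Growth}, which was suggested by the minimal slope theorem for $F$-isocrystals \cite{Tsu23}; our proof is elementary. The product formula then gives a Liouville inequality. The matrix $\BB$ is obtained by the invariant subspace algorithm of control theory \cite{Won85}.

Section~2 passes to a first order system and defines $w(E)$. Section~3 proves the Liouville inequality. Section~4 deduces the two theorems, and Section~5 gives examples.

\section{Notation and Preliminaries}

\begin{longtable}{p{1.9cm}@{\hspace{5pt}$=$\hspace{5pt}}p{11.5cm}}
$A,\ F$ & $\FF_q[t]$ and $\FF_q(t)$.\\
$O_\infty$ & the valuation ring of $F$ at $t=\infty$.\\
$L_F$ & $L\otimes_{\FF_q}F$, the functions in $L(t)$ whose finite poles lie in $\oFq$.\\
$\tau$ & the endomorphism of $L(t)$ that fixes $t$ and is $x\mapsto x^q$ on $L$.\\
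$\cL(D)$ & the Riemann--Roch space of a divisor $D$ of $L$.
\end{longtable}

The letter $C$ denotes constants depending only on the fixed data. The symbol $C_v$ denotes a family of such constants, indexed by places, with $C_v=1$ for almost all $v$. Both may change from line to line.

\subsection{Anderson \texorpdfstring{$t$}{t}-modules}
The $t$-module $E$ is given by $\phi_t=\sum_jG_j\tau^j$, where $G_j\in\Mat_d(L)$ and $G_0-\theta$ is nilpotent. Put $\Psi=\phi_t-t$. This operator raises the degree of a non-zero element of $L[t]^d$ by one, and $t^jP\equiv\phi_t^j(P)$ modulo its image. Hence, as in \cite[\S3.1]{CHN26}, it is injective on $L[t]^d$, and there are $A$-linear identifications
\begin{equation}\label{Eq:Coker}
E(L)=L[t]^d/\Psi L[t]^d,\qquad E(L)\otimes_AF=L_F^d/\Psi L_F^d .
\end{equation}

Let $\cD=L(t)[\tau]$, and let $M=\cD^{1\times d}/\cD^{1\times d}\Psi$ be the $t$-motive of $E$ tensored with $L(t)$. As $G_0-t$ is invertible, the rows of $\Psi$ are $\cD$-independent and $M=L(t)\tau M$. Euclidean row reduction makes $\Psi$ triangular with non-zero diagonal. So $M$ has finite dimension $r$ over $L(t)$ (compare \cite[\S7]{Mau24}), and $\tau$ acts on a basis through a matrix $\Phi\in\GL_r(L(t))$. Put
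\[
U=L(t)^r,\qquad T=\Phi^{-1}\tau,\qquad H(U)=U/(T-1)U .
\]
Both $\Psi$ and $T-1$ give free resolutions of $M$ of length one, and these are homotopy equivalent. Thus there are matrices $\alpha,\beta,\alpha',\beta',\eta$ over $\cD$, computable by row reduction, such that
\begin{equation}\label{Eq:Homotopy}
(T-1)\alpha=\beta\Psi,\qquad \Psi\alpha'=\beta'(T-1),\qquad 1=\alpha'\alpha+\eta\Psi,
\end{equation}
and $\beta,\beta'$ induce mutually inverse $F$-linear isomorphisms between $L(t)^d/\Psi L(t)^d$ and $H(U)$.

The next lemma is a form of \cite[Theorem~3.3.1]{CHN26}.

\begin{lemma}\label{Lem:Poles}
There are a computable integer $c_E\ge1$ and a computable effective divisor $D_E$ such that, for $f\in L_F^d$ and $D\ge0$,
\[
\Psi f\in\cL(D)^d\otimes F\ \Longrightarrow\ f\in\cL(c_ED+D_E)^d\otimes F.
\]
\end{lemma}

\begin{proof}
For a place $\fp$ of $L$, let $p(\cdot)\ge0$ be the pole order for the Gauss extension of $\ord_\fp$ to $L(t)$. Put $y=\Psi f$ and $g=\alpha f$. Then $\tau g=\Phi(g+\beta y)$, so $q\,p(g)\le p(\Phi)+\max\{p(g),p(\beta y)\}$. Hence $p(g)\le p(\Phi)+p(\beta y)$. Now use $f=\alpha'g+\eta y$, and note that the coefficients of all these matrices are integral at almost all $\fp$.
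\end{proof}

\begin{lemma}\label{Lem:Injective}
If $E$ does not contain $\GG_a$, then $\beta$ induces an injection $E(L)\otimes_AF\to H(U)$.
\end{lemma}

\begin{proof}
We must show that $f\in L(t)^d$ and $\Psi f\in L_F^d$ imply $f\in L_F^d$. Suppose that $f$ has a pole at $\xi\in\overline L\setminus\oFq$. Let $\xi_0$ be the last pole of $f$ in the sequence of distinct points $\xi,\xi^{1/q},\xi^{1/q^2},\dots$. For $j\ge1$ the vector $\tau^jf$ is regular at $\xi_0$. So $(G_0-t)f$ is regular there, which forces $\xi_0=\theta$. Thus all such poles lie among the points $\theta^{q^i}$ with $i\ge0$.

Let $m$ be the largest of their orders, and let $u_i\in L^d$ be the value of $(t-\theta^{q^i})^mf$ at $\theta^{q^i}$. Almost all $u_i$ vanish, but not all. Regularity of $\Psi f$ at $\theta^{q^i}$ gives $\sum_{j\le i}G_j\tau^j(u_{i-j})=\theta^{q^i}u_i$. This says that $u=\sum u_i\tau^i$ satisfies $\phi_tu=u\theta$, a contradiction.
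\end{proof}

\subsection{Difference modules and the weight}\label{SS:Weight}
Fix $z\in L$ with $L/\FF_q(z)$ finite and separable, and fix a basis of $L$ over $\FF_q(z)$. This identifies $L(t)$ with a power of $F(z)$. Matrices over $\cD$ become matrices over $F(z)[\tau]$, where $\tau$ fixes $F$ and sends $z$ to $z^q$.

For a field $F'\supset F$, let $\tau$ act $F'$-linearly on $F'(z)$ by $z\mapsto z^q$. A \emph{difference module} over $F'(z)$ is a finite-dimensional space $Y$ with a $\tau$-semilinear map $T$ whose matrix is invertible. A submodule is a $T$-stable subspace. Submodules and quotients are again difference modules. We put $H(Y)=Y/(T-1)Y$. By separability, $U$ is a difference module over $F(z)$.

Let $F'/F$ be finite. For a place $v$ of $F'$, whose degree we take over $\FF_q$, set $|c|_v=q^{-\deg(v)\ord_v(c)/[F':F]}$. The product formula holds, and $\prod_{v\mid\infty}|t|_v=q$. Let $\|\cdot\|_v$ be the Gauss norm on $F'(z)$, extended to vectors and matrices by taking maxima. Then $\tau$ is an isometry. If $x_j\in\FF_q(z)^r$ are linearly independent over $\FF_q$ and $c_j\in F'$, then $\|\sum c_jx_j\|_v=\max|c_j|_v$.

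We call an $F'$-linear map $\kappa$ \emph{bounded} if $\|\kappa y\|_v\le C_v\|y\|_v$ for all $y$ and $v$. Matrices over $F'(z)[\tau]$ are bounded. The $F'$-linear extension of any $\FF_q$-linear map between powers of $\FF_q(z)$ is bounded with all $C_v=1$.

For a non-zero difference module $Y$ over $F'(z)$, let $\|T^k\|_v$ be the norm of the matrix of $T^k$ in some basis, and put
\[
\gamma_v(Y)=\lim_{k\to\infty}\|T^k\|_v^{1/k},\qquad w_v(Y)=\max\{0,-\log_q\gamma_v(Y)\},\qquad w(Y)=\sum_vw_v(Y).
\]
Almost all $w_v(Y)$ vanish, and $w(Y)$ depends neither on the basis nor on $F'$. Every submodule of $U\otimes_F\oF$ is defined over a finite extension of $F$, and the simple ones fall into finitely many isomorphism classes. We define
\begin{equation}\label{Eq:weight}
w(E)=\max\{w(S)\mid S\text{ a simple submodule of }U\otimes_F\oF\}.
\end{equation}
If $E$ does not contain $\GG_a$, then $U\ne0$ by Lemmas~\ref{Lem:Injective} and~\ref{Lem:Torsion}, and Theorem~\ref{Thm:Optimal} shows that $w(E)$ is independent of the choices made.

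Let $\KK_v\supset F'_v(z)$ be the completion of $F'(z)$ for $\|\cdot\|_v$, and let $\KK_v^\flat$ be the completion of $\bigcup_k\KK_v(z^{1/q^k})$. The latter is a complete discretely valued field on which $\tau$ is an isometric automorphism. We use the slope decomposition over such fields \cite[\S14.4]{Ked10} in the following form.

\begin{theorem}\label{Thm:Slopes}
There is a $T$-stable decomposition $Y\otimes\KK_v^\flat=\bigoplus_\gamma Y_\gamma$, indexed by finitely many rational powers $\gamma$ of $q$, such that each $Y_\gamma$ is non-zero and has an ultrametric norm with $\|Ty\|=\gamma\|y\|$ for all $y\in Y_\gamma$.
\end{theorem}

All norms on a finite-dimensional space over a complete field are equivalent. So the largest $\gamma$ is $\gamma_v(Y)$, and $w(E)$ is rational. It is positive by the next lemma.

\begin{lemma}\label{Lem:Contract}
We have $\|T^k\|_\infty\to0$ exponentially on $U$. Hence $T-1$ is injective on every subquotient of a power of $U\otimes_FF'$.
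\end{lemma}

\begin{proof}
Let $O\subset L(t)$ be the valuation ring at $t=\infty$, and let $X\subset M$ be the $O$-span of the $d$ standard generators. Choose $m\ge\max\{1,\deg_\tau\phi_t\}$ so large that $X_m=\sum_{j<m}O\tau^jX$ spans $M$. Since $1-t^{-1}G_0\in\GL_d(O)$, the defining relations of $M$ give $\tau^jX\subset t^{-1}\sum_{i=j+1}^{j+m}O\tau^iX$. Descending induction on $j<m$ yields $X_m\subset t^{-1}O\tau^mX_m$.

In a basis of $X_m$, this says that the matrix $(\tau^{m-1}(\Phi)\cdots\tau(\Phi)\Phi)^{-1}$ of $T^m$ has entries in $t^{-1}O$. The norm defined by this basis is equivalent to $\|\cdot\|_\infty$, which proves the first claim. It follows that $T^k\to0$ at the places $v\mid\infty$ on every subquotient, so $T$ has no non-zero fixed vector there.
\end{proof}

\section{A Liouville inequality for Frobenius difference equations}

Throughout this section $F'/F$ is finite, and $R=\FF_q(z)\otimes_{\FF_q}F'\subset F'(z)$. This is the principal ideal domain of functions with poles only in $\mathbb P^1(\oFq)$. It is dense in every $\KK_v$, since it contains $F'$ and its integral elements map onto the residue field. The \emph{level} $\lev(y)\ge0$ of a vector over $F'(z)$ is the largest order of a pole of an entry at a point of $\mathbb P^1(\oFq)$. The set $R_N$ of elements of $R$ of level at most $N$ is spanned over $F'$ by $R_N\cap\FF_q(z)$.

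\subsection{Statement and Cartier operators}
Our goal is the following theorem.

\begin{theorem}\label{Thm:Liouville}
Let $Y=F'(z)^r$ be a difference module on which $T-1$ is injective. Let $S\subset Y$ be a submodule such that $S\otimes\oF$ is the only simple submodule of $Y\otimes\oF$, and let $\Lambda\subset Y$ be a finitely generated $R$-module. Then there is $c>0$ with the following property.

Let $N\ge1$. For each place $v$ of $F'$, let $y_v\in\Lambda$ have level at most $N$, and assume that all $y_v$ have the same non-zero class in $H(Y)$. If $\|y_v\|_v\le\varepsilon_v$, with $\varepsilon_v=1$ for almost all $v$, then
\[
\prod_v\varepsilon_v\ge cN^{-w(S)}.
\]
\end{theorem}

A change of basis alters levels by a bounded amount and norms by factors $C_v$. So we may choose the basis freely.

Define the Cartier operators by $y=\sum_{i=0}^{q-1}z^i\tau(\cC_iy)$. They preserve $R$, extend to $\KK_v$, and satisfy
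\[
\cC_i(\tau(c)y)=c\,\cC_iy,\qquad\|y\|_v=\max_i\|\cC_iy\|_v.
\]
If $y$ has a pole of order at most $m$ at $\zeta\in\mathbb P^1(\oFq)$, then $\cC_iy$ has a pole of order at most $\lceil m/q\rceil$ at $\zeta^q$. Thus $\lev(\cC_iy)\le\lceil\lev(y)/q\rceil$, whereas $\lev(\tau y)=q\lev(y)$.

Write $T=aB^{-1}\tau$ with $0\neq a\in R$ and $B\in\Mat_r(R)$, and put
\[
\Delta=B(T-1)=a\tau-B.
\]
The next lemma is a denominator bound of the kind used for Mahler equations in \cite[\S3]{CDDM18}. It holds for every difference module.

\begin{lemma}\label{Lem:Normal}
The basis, $a$ and $B$ can be chosen so that $\Lambda\subset R^r$ and:
\begin{enumerate}
\item if $f\in F'(z)^r$ and $\Delta f\in R^r$, then $f\in R^r$;
\item there are $\omega_i\in R$ with $\sum_i\omega_i\cC_i(a)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from any basis with $\Lambda\subset R^r$. For $0\ne c\in R$, let $\nu(c)$ be the number of zeros of $c$ outside $\mathbb P^1(\oFq)$, with multiplicity. Then $\nu(\tau c)=q\nu(c)$, and $\nu(c)=0$ only for units. If $\tau(c)\mid ac$, then $\nu(c)\le\nu(a)$. Choose such a $c$ with $\nu(c)$ maximal, and multiply all coordinates by $c$. This keeps $B$ and replaces $a$ by $ac/\tau(c)$. By maximality, the new $a$ has the property that $\tau(\delta)\mid a\delta$ implies $\delta\in R^\times$.

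In (1), let $\delta$ be the least common denominator of $f$. Then $\tau(\delta)$ is that of $\tau f$. From $a\tau f=Bf+\Delta f$ we get $\tau(\delta)\mid a\delta$, so $\delta$ is a unit. In (2), the greatest common divisor $\delta$ of the $\cC_i(a)$ satisfies $\tau(\delta)\mid a$, so it is a unit too.
\end{proof}

Fix such a choice, and put $\mu=\sum\omega_i\cC_i$ and $\lambda=\mu B$. These bounded operators preserve $R^r$, and $\mu a\tau=1$. Hence $\mu\Delta=1-\lambda$, and for every $j$
\begin{equation}\label{Eq:Telescope}
f=\lambda^jf+\sum_{i<j}\lambda^i\mu\Delta f.
\end{equation}

\subsection{Cartier operators of least norm}
Let $Y$ and $S$ be as in Theorem~\ref{Thm:Liouville}. We first show that no vector of $Y\otimes\KK_v$ decays faster than $S$ does as a whole. Over $\KK_v^\flat$ this would be false in general.

\begin{lemma}\label{Lem:Growth}
For every non-zero $u\in Y\otimes\KK_v$ there is $c(u)>0$ such that $\|T^ku\|_v\ge c(u)\gamma_v(S)^k$ for all $k\ge0$.
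\end{lemma}

\begin{proof}
The $\KK_v$-span $Z$ of $u,Tu,\dots,T^{r-1}u$ is $T$-stable. Let $Y'$ be the smallest $F'_v(z)$-subspace of $Y\otimes F'_v(z)$ whose $\KK_v$-span contains $Z$. The span of $TY'$ has the same property and the same dimension, so $Y'$ is a submodule.

We claim that $Y'\supset S$. Indeed, $Y'$ is defined over a finitely generated $\oF$-algebra of constants inside an algebraic closure of $F'_v$. If $Y'\not\supset S$, a general specialization of that algebra to $\oF$ gives a non-zero submodule of $Y\otimes\oF$ not containing $S$, which is impossible.

In a basis of $Y'$, write $T=b^{-1}Q\tau$. Here $b$ and the entries of $Q$ lie in $F'_v[z]$, and $\|b\|_v=1$. Let $m$ bound the degrees of the entries of $Q$. The matrix $Q_k=Q\tau(Q)\cdots\tau^{k-1}(Q)$ has degree at most $mq^k$. Hence
\[
Q_k=\sum_{i<q^k}z^i\tau^k(Q_{k,i}),
\]
where the $Q_{k,i}$ are polynomial matrices of degree at most $m$. For $x\in Y'\otimes\KK_v$ we obtain
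\begin{gather*}
\|T^kx\|_v=\|Q_k\tau^kx\|_v=\max_i\|Q_{k,i}x\|_v,\\
\max_i\|Q_{k,i}\|_v=\|Q_k\|_v\ge\gamma_v(Y')^k\ge\gamma_v(S)^k.
\end{gather*}
By the minimality of $Y'$, no non-zero row vector $\xi$ over $F'_v(z)$ annihilates $Z$. So $\xi\mapsto\max_{j<r}\|\xi T^ju\|_v$ is a norm on the finite-dimensional $F'_v$-space of polynomial rows of degree at most $m$. It is therefore equivalent to the Gauss norm. Applying this to the rows of the $Q_{k,i}$ gives
\[
\gamma_v(S)^k\le C\max_{j<r}\|T^{k+j}u\|_v\le C'\|T^ku\|_v,
\]
with constants that depend on $u$ but not on $k$.
\end{proof}

\begin{lemma}\label{Lem:Adapted}
For each $v$ there is an operator $\mu_v=\sum_iM_{v,i}\cC_i$, with $M_{v,i}\in\Mat_r(R)$, such that $\mu_va\tau=1$ and $\lambda_v=\mu_vB$ satisfies
\[
\|\lambda_v^jy\|_v\le C_vq^{jw_v(S)}\|y\|_v\qquad(j\ge0,\ y\in Y).
\]
For almost all $v$ one can take $\mu_v=\mu$.
\end{lemma}

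\begin{proof}
Take $\mu_v=\mu$ whenever $B$ and all $\omega_i$ have norm at most one. Let $v$ be one of the finitely many other places, and put $\gamma=\gamma_v(S)$ and $\widehat Y=Y\otimes\KK_v$. By Lemma~\ref{Lem:Growth}, $\widehat Y$ meets $\bigoplus_{\gamma'<\gamma}Y_{\gamma'}$ trivially. So it embeds in $\bigoplus_{\gamma'\ge\gamma}Y_{\gamma'}$, and inherits from Theorem~\ref{Thm:Slopes} a norm $\|\cdot\|'$ with $\|Ty\|'\ge\gamma\|y\|'$.

Regard $\widehat Y$ as a finite-dimensional normed space over the complete discretely valued field $\tau(\KK_v)$. Its subspace $T\widehat Y$ is then the image of a projector $\pi$ of norm at most one. The operator $\widehat\lambda=T^{-1}\pi$ has norm at most $\gamma^{-1}$, and $\widehat\lambda T=1$. The operator $\widehat\mu=\widehat\lambda B^{-1}$ satisfies $\widehat\mu(\tau(c)y)=c\,\widehat\mu y$ and $\widehat\mu a\tau=1$. Hence $\widehat\mu=\sum\widehat M_i\cC_i$, with matrices $\widehat M_i$ over $\KK_v$ such that $\sum\widehat M_i\cC_i(a)=1$.

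Approximate $\widehat M_i$ by $M'_i\in\Mat_r(R)$, and set
\[
M_{v,i}=M_i'+\omega_i\Big(1-\sum_jM_j'\cC_j(a)\Big).
\]
Then $\sum M_{v,i}\cC_i(a)=1$, that is, $\mu_va\tau=1$. If the approximation is close enough, then $\lambda_v$ has norm at most $\gamma^{-1}\le q^{w_v(S)}$ for $\|\cdot\|'$. This norm is equivalent to $\|\cdot\|_v$.
\end{proof}

\subsection{Inverting \texorpdfstring{$\Delta$}{Delta} in bounded level}
Cartier operators do not remove simple poles, so $R_N$ has infinite dimension and needs a separate argument. Here we assume only that $T-1$ is injective, and we keep the normalization of Lemma~\ref{Lem:Normal}.

\begin{lemma}\label{Lem:Inverse}
For each $N$ there is a bounded map $\kappa\colon R^r\to R^r$ with $\kappa\Delta g=g$ for all $g\in R_N^r$. Moreover, for almost all $v$ we have $\|f\|_v\le\|\Delta f\|_v$ for every $f\in R^r$.
\end{lemma}

\begin{proof}
Let $\iota$ be the endomorphism of $F'(z)$ that fixes $z$ and is $c\mapsto c^q$ on $F'$. Thus $c^q=\tau(\iota c)$ for all $c\in F'(z)$. A common zero $\xi\notin\mathbb P^1(\oFq)$ of all $\iota^ja$, $j\ge1$, would give infinitely many zeros $\xi^{1/q^j}$ of $a$. So there is a finite identity $\sum_{j\ge1}c_j\iota^ja=1$ with $c_j\in R$.

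Choose a finite set $\Sigma\ni\infty$ of places of $\FF_q(z)$, with ring of $\Sigma$-integers $O_\Sigma$, such that $a$, the $\omega_i$, the $c_j$ and the entries of $B$ lie in $\cO=O_\Sigma\otimes F'$. Then $\lambda\cO^r\subset\cO^r$. Let $\cG$ be the space of vectors in $R_{N_1}^r$ with at most simple poles outside $\Sigma$. By the pole estimates for the $\cC_i$, we can fix $N_1$ such that every $R_N^r$ is mapped into $\cG$ by some power of $\lambda$.

We first construct $\kappa$ on $\cG$. Let $I$ be the set of $c\in\cO$ for which there is a bounded map $\kappa_c\colon R^r\to R^r$ with
\[
cg\equiv\kappa_c\Delta g\pmod{\cO^r}\qquad\text{for all }g\in\cG.
\]
It is an ideal of $\cO$. A $q$-th power with at most simple poles outside $\Sigma$ has no poles there. So there is an $\FF_q$-linear map $\sigma\colon\FF_q(z)\to\FF_q(z)$ with $\sigma\tau=1$ that sends all functions with at most simple poles outside $\Sigma$ into $O_\Sigma$. Applying $\sigma$ to $\tau(\iota a\cdot g)=a^{q-1}(Bg+\Delta g)$ gives
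\[
\iota a\cdot g\equiv\sigma(a^{q-1}\Delta g)\pmod{\cO^r}.
\]
Thus $\iota a\in I$. If $c\in I$, then $c^q\in I$, and $g=\lambda g+\mu\Delta g$ gives
\[
\iota c\cdot g=\lambda(c^qg)+\iota c\cdot\mu\Delta g\equiv(\lambda\kappa_{c^q}+\iota c\cdot\mu)\Delta g\pmod{\cO^r}.
\]
Thus $\iota c\in I$. So $I$ contains every $\iota^ja$ with $j\ge1$, and hence $1\in I$.

Let $p$ be the $\FF_q$-linear map that sends an element of $\FF_q(z)$ to the sum of its polar parts outside $\Sigma$. For $g\in\cG$ we have $pg=p\kappa_1\Delta g$, and $g-pg$ lies in the finite-dimensional space $\cO^r\cap R_{N_1}^r$. On this space $\Delta$ is injective, so it has a bounded left inverse $\kappa'\colon R^r\to R^r$. Then $\kappa_\cG=p\kappa_1+\kappa'(1-\Delta p\kappa_1)$ satisfies $\kappa_\cG\Delta g=g$ on $\cG$.

Finally, choose $j$ with $\lambda^jR_N^r\subset\cG$, and put $s=\sum_{i<j}\lambda^i\mu$. By \eqref{Eq:Telescope}, $\kappa=s+\kappa_\cG(1-\Delta s)$ has the required property. At every $v$ where $\mu$, $B$, $\Delta$ and $\kappa_\cG$ have norm at most one, so does $\kappa$, whatever $N$ is. This gives the last assertion.
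\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Liouville}}
Replace $y_v$ by $By_v$, adjusting $N$ and the $\varepsilon_v$ by constants. By Lemma~\ref{Lem:Normal}(1), the $y_v$ now have the same non-zero class in $R^r/\Delta R^r$. We may assume $N\ge2$. Put
\[
k=\lceil\log_qN\rceil,\qquad s=\sum_{j<k}\lambda^j\mu,\qquad s_v=\sum_{j<k}\lambda_v^j\mu_v .
\]
Then $s_v\Delta=1-\lambda_v^k$. Only finitely many distinct operators $\mu_v$ occur. Hence, uniformly in $v$ and $j$,
\begin{equation}\label{Eq:Levels}
\lev(\mu_vy)\le\frac{\lev y}{q}+C,\qquad\lev(\lambda_v^jy)\le\frac{\lev y}{q^j}+C,
\end{equation}
and likewise for $\mu$ and $\lambda$.

Fix one member $y$ of the family, and put $x=y-\Delta sy$. This represents the same class, and $\lev x\le N+C$. Moreover $\mu x=\mu y-(1-\lambda)sy=\lambda^k\mu y$ has level at most $C$. The bounded operator $\Pi=1-a\tau\mu$ raises levels by at most a constant, and
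\begin{equation}\label{Eq:Pi}
\Pi\Delta=-\Pi B,\qquad\lev(x-\Pi x)\le C.
\end{equation}

Write $y_v-x=\Delta f_v$ with $f_v\in R^r$. Taking $j$ large in \eqref{Eq:Telescope} shows that $\lev f_v\le N+C$. Put
\[
g_v=f_v-s_vy_v=\lambda_v^kf_v-s_vx,\qquad x_v=x+\Delta g_v=y_v-\Delta s_vy_v .
\]
By \eqref{Eq:Levels} and Lemma~\ref{Lem:Adapted},
\begin{equation}\label{Eq:Two}
\lev g_v\le\frac{\lev x}{q}+C,\qquad\|x_v\|_v\le C_vq^{kw_v(S)}\varepsilon_v .
\end{equation}
We now construct an $F'$-linear form $\chi$ on $R^r$, bounded with constants independent of $N$ and of the family, such that $\chi(x)\ne0$ and $\chi(\Delta g_v)=0$ for all $v$. Let $m=\lev x$, and let $N_0$ be a large constant.

Suppose that $m>N_0$. By \eqref{Eq:Pi} and \eqref{Eq:Two}, $\Pi x$ has level $m$, while each $\Pi\Delta g_v=-\Pi Bg_v$ has level at most $m/q+C<m$. So there is an $\FF_q$-linear form on $\FF_q(z)^r$ whose $F'$-linear extension $\chi_0$ vanishes on $R_{m-1}^r$ but not at $\Pi x$. Take $\chi=\chi_0\Pi$.

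Suppose that $m\le N_0$. Then all $g_v$ have level bounded by a constant, and Lemma~\ref{Lem:Inverse} gives a fixed bounded map $\kappa$ with $\kappa\Delta g_v=g_v$. The operator $1-\Delta\kappa$ kills every $\Delta g_v$. It does not kill $x$, because $x\notin\Delta R^r$. Take $\chi=\chi_0(1-\Delta\kappa)$, where $\chi_0$ extends an $\FF_q$-linear form and is non-zero at $(1-\Delta\kappa)x$.

In both cases $\chi(x)=\chi(x_v)$ for all $v$. The product formula and \eqref{Eq:Two} give
\[
1=\prod_v|\chi(x_v)|_v\le Cq^{kw(S)}\prod_v\varepsilon_v .
\]
Since $q^k<qN$, the theorem follows. \qed

\section{Linear relations among algebraic points}

\subsection{Points with bounded poles}
The Liouville inequality yields the following count.

\begin{theorem}\label{Thm:Count}
Assume that $E$ does not contain $\GG_a$. Let $V\subset E(L)$ be a finite $\FF_q$-subspace that generates a submodule of rank at most $\rho$. If all coordinates of all elements of $V$ have poles of order at most $e$, then
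\[
\dim_{\FF_q}V\le\rho\,w(E)\log_q(1+e)+C(\rho+1),
\]
where $C$ depends only on $E$ and $L$.
\end{theorem}

We first dispose of torsion.

\begin{lemma}\label{Lem:Torsion}
For every $t$-module $E$, the torsion submodule of $E(L)$ is finite.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Lem:Normal} to $U$, with $F'=F$ and with $\Lambda$ generated by $\alpha(L_F^d)$. Let $P$ be a torsion point. By \eqref{Eq:Coker}, $P=\Psi f$ for some $f\in L_F^d$. Then $\Delta\alpha f=B\beta P$ and $f=\alpha'\alpha f+\eta P$. Since $\|P\|_v\le1$ for all $v$, Lemmas~\ref{Lem:Contract} and~\ref{Lem:Inverse} give $\|f\|_v\le1$ outside a finite set of places independent of $P$. So there is a fixed non-zero $a_0\in A$ such that $a_0^jf\in L[t]^d$ for some $j$. Then $\phi_{a_0}^j(P)=0$.

The endomorphism $\phi_{a_0}$ of $\GG_a^d$ is an \'etale isogeny. Hence it is finite \'etale over the local ring of some place $\fp$ of $L$, and so are its powers. The $L$-points of their kernels are therefore integral at $\fp$, and inject into the finite group $\FF_\fp^d$.
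\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Count}]
Write the socle of $U\otimes\oF$ as a direct sum of simple modules $S_j$. Let $W_j$ be maximal among the submodules that contain $\bigoplus_{i\ne j}S_i$ and meet $S_j$ trivially. Then $S_j$ is the only simple submodule of $Y_j=(U\otimes\oF)/W_j$, and $\bigcap W_j=0$. Choose a finite extension $F'$ over which all these modules are defined. By Lemma~\ref{Lem:Contract}, $T-1$ is injective on each $Y_j$ and on the cokernel of $U\otimes F'\to\bigoplus Y_j$. The snake lemma and Lemma~\ref{Lem:Injective} thus give an injection
\[
E(L)\otimes_AF\hookrightarrow\bigoplus_jH(Y_j).
\]

Let $\overline V$ be the image of $V$ in $E(L)\otimes_AF$. Suppose that $0\ne x\in A\overline V$ and $t^nx\in O_\infty\overline V$. Then $x$ is represented both by some $b\in V\otimes A$ and by $t^{-n}b'$ with $b'\in V\otimes O_\infty$. Choose $j$ such that $x$ has non-zero image in $H(Y_j)$. Let $y_v\in Y_j$ be the image of $\beta b$ for finite $v$, and the image of $t^{-n}\beta b'$ for $v\mid\infty$. These vectors lie in a fixed finitely generated $R$-module and have level at most $C(1+e)$. Their norms are at most $C_v$ and $C_v|t|_v^{-n}$ respectively. Theorem~\ref{Thm:Liouville} and $w(S_j)\le w(E)$ give
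\begin{equation}\label{Eq:Lifetime}
n\le w(E)\log_q(1+e)+C .
\end{equation}

Vector bundles on $\mathbb P^1$ split. So $A\overline V$ has an $A$-basis $(x_i)$, with at most $\rho$ elements, such that $(t^{n_i}x_i)$ is an $O_\infty$-basis of $O_\infty\overline V$ for some integers $n_i$. The space $\overline V$ lies in $A\overline V\cap O_\infty\overline V$, which has dimension $\sum\max\{0,n_i+1\}$. Each $n_i$ satisfies \eqref{Eq:Lifetime}. Lemma~\ref{Lem:Torsion} bounds the kernel of $V\to\overline V$, and the theorem follows.
\end{proof}

\subsection{The induced system of linear equations}
We use the following fact from the theory of minimal bases \cite{For75}: the kernel of a matrix of rank $s$ over $A$ has an $A$-basis whose degrees sum to at most the largest degree of an $s\times s$ minor.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $W$ be the $\FF_q$-span of the $P_i$. Define finite $\FF_q$-spaces by
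\[
V_0=\cL(c_ED_\bP+D_E)^d,\qquad V_{j+1}=\{x\in V_j\mid\phi_t(x)\in V_j+W\}.
\]
This decreasing sequence stabilizes at a space $V$ with $\phi_t(V)\subset V+W$. Let $\BB$ be the matrix, in $\FF_q$-bases of $V$ and $V+W$, of the map
\[
(V\otimes A)\oplus A^\ell\to(V+W)\otimes A,\qquad(f,a_1,\dots,a_\ell)\mapsto\Psi f-\sum a_iP_i .
\]
It has degree at most one, and it has $n=\ell+\dim V$ columns.

By \eqref{Eq:Coker}, $(a_i)\in\cR$ if and only if $\Psi f=\sum a_iP_i$ for some $f=\sum f_it^i\in L[t]^d$, and this $f$ is unique. By Lemma~\ref{Lem:Poles}, all $f_i$ lie in $V_0$. The equation also gives $\phi_t(f_i)\in f_{i-1}+W$, where $f_{-1}=0$. By induction on $j$, all $f_i$ lie in every $V_j$. Hence $f\in V\otimes A$, and $\Ker(\BB)\to\cR$ is an isomorphism.

Only $\dim V$ columns of $\BB$ involve $t$, so its minors have degree at most $\dim V$. This proves (1). Assertion (2) follows from $\dim V\le\dim V_0$ and the Riemann--Roch theorem.

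For (3), let $\Gamma$ be the submodule generated by the $P_i$. The image of $V$ in $E(L)/\Gamma$ is finite and $\phi_t$-stable, so it is torsion. Thus $V$ generates a submodule of rank at most $\rho$. Its elements have poles of order at most $c_Ee(\bP)+C$, and Theorem~\ref{Thm:Count} applies.
\end{proof}

\subsection{Optimality}
For the lower bound we need independent points whose orbits stay small for as long as \eqref{Eq:Lifetime} permits.

\begin{lemma}\label{Lem:Long}
Assume that $E$ does not contain $\GG_a$, and fix $\rho\ge1$. There are an effective divisor $D$ and a constant $C$ with the following property. For every large $k$ there are $A$-linearly independent $Q_1,\dots,Q_\rho\in E(L)$ such that
\[
\phi_t^i(Q_j)\in\cL(q^kD)^d\qquad\text{for }1\le j\le\rho\text{ and }0\le i\le kw(E)-C.
\]
\end{lemma}

\begin{proof}
Choose a finite extension $F'$ and a submodule $S\subset U\otimes F'$ with $w(S)=w(E)$. Every non-zero $c\in R$ divides $\tau^j(\iota^jc)=c^{q^j}$. So, after scaling a basis of $S$, we may assume that its $R$-span $\Lambda$ satisfies $\beta'\Lambda\subset L^d\otimes_{\FF_q}F'$. For the same reason there is a non-zero $c_0\in R$ with $T(c_0\Lambda)\subset\Lambda$. Fix $u\in\Lambda$ for the moment.

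\emph{Step 1: small representatives at each place.} Suppose that $w_v(S)>0$. By Theorem~\ref{Thm:Slopes}, $S\otimes\KK_v$ has a norm in which $T$ has norm at most $q^{-w_v(S)}$. By density, choose $c_v\in c_0R$ with $\|1-c_v\|_v\le q^{-w_v(S)}$, and put
\[
T_v=(1-c_v)+Tc_v=1+(T-1)c_v .
\]
This operator preserves $\Lambda$, induces the identity on $H(S)$, and has norm at most $q^{-w_v(S)}$. At the other places put $T_v=1$.

Each $T_v$ has degree at most one in $\tau$. So there is a fixed effective divisor $D_1$ of $L$ such that, with $X_k=\cL(q^kD_1)^d$,
\[
b_v:=\beta'T_v^ku\in X_k\otimes F',\qquad\|b_v\|_v\le C_vq^{-kw_v(S)} .
\]
By Lemma~\ref{Lem:Injective}, all $b_v$ represent the same element $\xi\in E(L)\otimes_AF'$, whose image in $H(U)\otimes_FF'$ is the class of $u$.

\emph{Step 2: descent to $F$.} By the Riemann--Roch theorem for $F'$, there are an integer $n\ge kw(E)-C$ and $c\in F'^\times$ with $\|cb_v\|_v\le1$ at finite $v$ and $\|t^ncb_v\|_v\le1$ at $v\mid\infty$. Let $A'$ and $O'_\infty$ be the integral closures of $A$ and $O_\infty$ in $F'$, and let $\overline X_k$ be the image of $X_k$ in $E(L)\otimes_AF$. A lattice is the intersection of its localizations, so $c\xi\in A'\overline X_k$ and $t^nc\xi\in O'_\infty\overline X_k$.

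Fix a basis of $\mathrm{Hom}_F(F',F)$ whose members map $A'$ into $A$. They map $O'_\infty$ into $t^{n_0}O_\infty$ for a fixed $n_0$. Let $\chi$ be any member of this basis, and put $x=\chi(c\xi)$ and $n'=n-n_0$. Then $x$ is represented by some $b\in X_k\otimes A$, and $t^{n'}x$ by some $b'\in X_k\otimes O_\infty$. Let $Q\in E(L)$ be the class of $b$ under \eqref{Eq:Coker}. Its image in $H(U)$ is the class of $\chi(cu)$.

\emph{Step 3: the orbit of $Q$.} For $0\le i<n'$ we have $t^ib-t^{i-n'}b'=\Psi f$ for some $f\in L_F^d$. By Lemma~\ref{Lem:Poles}, $f\in\cL(q^kD)^d\otimes F$ with $D=c_ED_1+D_E$. Expand $f=f_++f_{-1}t^{-1}+\cdots$ at $t=\infty$, with $f_+$ a polynomial. Taking polynomial parts gives $t^ib=\Psi f_+-f_{-1}$. Hence $\phi_t^i(Q)=-f_{-1}\in\cL(q^kD)^d$.

\emph{Step 4: independence.} Let $u_0$ be the first basis vector of $S$. For any $c\ne0$, the vectors $\chi(cu_0)\in U$, as $\chi$ varies, span the same finite-dimensional $F$-space $U_0\ne0$. Choose distinct monic irreducibles $\pi_1,\dots,\pi_\rho\in\FF_q[z]$ such that, at each $\pi_j$, the matrix of $T$ on $U$ and its inverse are regular, all of $U_0$ is regular, and some element of $U_0$ does not vanish.

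Apply Steps 1--3 to $u=u_0/\pi_j$, choosing $\chi$ so that $\chi(cu_0)$ does not vanish at $\pi_j$. This gives a point $Q_j$ whose image in $H(U)$ has a representative with a simple pole at $\pi_j$ and no pole at the other $\pi_i$. A non-trivial $F$-linear combination of these representatives has a simple pole at some $\pi_j$. But at $\pi_j$ an element of $(T-1)U$ is either regular or has a pole of order at least $q$. So the $Q_j$ are independent. Finally, enlarge $D$ and $C$ to serve for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Optimal}]
By the fact on minimal bases, the kernel of a matrix of degree at most one with $n$ columns is generated in degree at most $n$. Hence $\delta_\ell(H)\le n_\ell(H)$. The upper bounds for $n_\ell(H)$ follow from Theorem~\ref{Thm:Main}, because $\rho\le\ell-1$ when $\cR\ne0$, while the identity matrix serves when $\cR=0$. It remains to bound $\delta_\ell(H)$ from below.

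(1) Apply Lemma~\ref{Lem:Long} with $\rho=\ell-1$. We may assume $D\ne0$. Take $k$ maximal with $q^k\deg D\le H$, and put $m=\lfloor kw(E)-C\rfloor$. Set
\[
P_1=Q_1,\qquad P_j=\phi_t^m(Q_{j-1})+Q_j\quad(1<j<\ell),\qquad P_\ell=\phi_t^m(Q_{\ell-1}).
\]
Then $h(\bP)\le H$. By the independence of the $Q_j$, a vector $(a_j)$ is a relation if and only if $a_j=-t^ma_{j+1}$ for all $j<\ell$. So every non-zero relation has degree at least $(\ell-1)m=(\ell-1)w(E)\log_qH-O(1)$.

(2) Let $u\ne0$ satisfy $\phi_tu=u\theta$. The kernel of $u\colon L\to E(L)$ is finite and stable under multiplication by $\theta$, so it is zero. Take $P_1=u(1)$, $P_2=u(\theta^m)$, and $P_j=0$ for $j>2$. Then $h(\bP)\le C(m+1)$, and the relations are the vectors with $a_1=-t^ma_2$. So $\delta_\ell(C(m+1))\ge m$.
\end{proof}

\section{Examples}

\subsection{Abelian \texorpdfstring{$t$}{t}-modules}
Suppose that $E$ is abelian, that is, its $t$-motive is finitely generated over $L[t]$. Then $E$ does not contain $\GG_a$, since otherwise the $t$-motive would have an $L[t]$-torsion quotient of infinite dimension over $L$. We may take $\Phi\in\Mat_r(L[t])$ with $\det\Phi\in L^\times(t-\theta)^d$. Thus $T$ is an isometry at every finite place, and only the places over $\infty$ contribute to $w(E)$.

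\begin{example}
If $E$ is pure, then $\|T^ku\|_v\asymp|t|_v^{-kd/r}\|u\|_v$ for $v\mid\infty$, so $w(E)=d/r$. For a Drinfeld module of rank $r$ we get $\delta_\ell(H)=\frac{\ell-1}{r}\log_qH+O(1)$. For the $d$-th tensor power of the Carlitz module we get $\delta_\ell(H)=(\ell-1)d\log_qH+O(1)$.
\end{example}

\begin{example}
Let $L=K$, $z=\theta$, and
\[
\phi_t=\begin{pmatrix}\theta&1&0&0\\0&\theta&\tau&0\\0&0&\theta&1\\\tau&0&-\theta^q\tau&\theta-\tau\end{pmatrix}.
\]
The first and third coordinates form a $K[t]$-basis of the $t$-motive, with $\Phi=(t-\theta)^2\left(\begin{smallmatrix}t&1\\1&0\end{smallmatrix}\right)$. So $E$ is abelian and has the two weights $1$ and $3$ at infinity. Adjoin to $F$ a root $\epsilon$ of $\epsilon^2=t\epsilon+1$. Then $U$ splits into the rank one module with $T=(t-\theta)^{-2}\epsilon^{-1}\tau$ and its conjugate. The two places over $\infty$ contribute $3/2$ and $1/2$. Hence $w(E)=2$, which is neither of the two weights.
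\end{example}

\subsection{Non-abelian \texorpdfstring{$t$}{t}-modules}
Again let $L=K$ and $z=\theta$.

\begin{example}
Consider the non-abelian $t$-module recalled in \cite[\S2.1]{CHN26}, given by
\[
\phi_t=\begin{pmatrix}\theta+\tau&\tau\\\theta&\theta\end{pmatrix}.
\]
Suppose that $\phi_tu=u\theta$, and put $g=u_1+u_2$. Then $\theta g=u_2\theta$ and $\tau g=u_1\theta-\theta u_1$. Comparing degrees in $\tau$ forces $u=0$, so $E$ does not contain $\GG_a$. The sum of the two coordinates is a basis of $M$, with $\Phi=(t-\theta)^2/t$. The places $t=\infty$ and $t=0$ contribute $1$ each. Hence $w(E)=2$, so finite places matter in general.
\end{example}

\begin{example}
The two $t$-modules given by
\[
\begin{pmatrix}\theta&1\\0&\theta+\tau\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\theta+\tau&1\\0&\theta\end{pmatrix}
\]
are both built from $\GG_a$ and the Carlitz module. The first contains $\GG_a$, so $\delta_\ell(H)\asymp H$. The second has $\GG_a$ as a quotient, but a comparison of degrees shows that it does not contain $\GG_a$. It has $\Phi=t-\theta$, and so $\delta_\ell(H)=(\ell-1)\log_qH+O(1)$.
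\end{example}

\end{document}
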